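\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\newcommand{\Dn}{\partial_{\nu}}
\newcommand{\R}{\mathbb R}
\newcommand{\sH}{\mathscr H}
\newcommand{\sE}{\mathscr E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The Monotone Boundary Feedbacks that Give a Berger Plate\\ a Global Attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study a Berger plate without rotational inertia, damped through the boundary moment by the law $\Delta u=-D(\Dn u_t)$, where $D$ is nondecreasing and $D(0)=0$. We prove that a compact global attractor exists for all smooth bounded domains and all loads if and only if $D$ is not identically zero, is continuous at the origin, and grows at most linearly. No lower bound on $D$ is needed: it may be bounded, have a dead zone, or vanish on a half line. The damping may also be confined to any part of the boundary from which the wave equation is observable.

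In the other direction, every feedback which violates the linear upper bound fails on one explicit convex domain, and every odd one, such as $s+s^3$, fails on the disk.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary $\Gamma$ and outer normal $\nu$, and let $\Gamma_1\subset\Gamma$ be relatively open. We are interested in the long-time behavior of
\begin{equation}\label{plate}
\begin{cases}
u_{tt}+\Delta^2u+(\gamma-\|\nabla u\|^2)\Delta u=p&\text{in }(0,\infty)\times\Omega,\\
u=0,\quad \Delta u=-\mathbf 1_{\Gamma_1}D(\Dn u_t)&\text{on }(0,\infty)\times\Gamma,\\
u(0)=u_0,\quad u_t(0)=u_1,
\end{cases}
\end{equation}
with loads $\gamma\in\R$ and $p\in L^2(\Omega)$. Throughout, $D:\R\to\R$ is nondecreasing and $D(0)=0$. At a jump, the boundary condition is read with the interval $[D(s-),D(s+)]$ in place of $D(s)$. For $\Gamma_1=\Gamma$ this is the hinged dissipation (HD) model of Geredeli and Webster \cite{GW}.

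\medskip\noindent\textbf{Notation}: The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. On the boundary we write $\|\cdot\|_\Gamma$, $\|\cdot\|_{\Gamma_1}$ and $\langle\cdot,\cdot\rangle$. We set $\Sigma=\R\times\Gamma_1$, and $\|\cdot\|_\cM$ is the total variation of a measure on $\Sigma$. For $\lambda\ge1$,
\[
\|v\|_{k,\lambda}=\|v\|_{H^k(\Omega)}+\lambda^k\|v\|,\qquad |f|_{k,\lambda}=\|f\|_{H^k(\Gamma)}+\lambda^k\|f\|_\Gamma .
\]
A hat denotes the unitary Fourier transform in time, with dual variable $\tau$. We write $X\lesssim Y$ for $X\le CY$, and $X\asymp Y$ if also $Y\lesssim X$.

\subsection{Modeling Considerations}
The function $D$ gives the moment exerted by a damper on an edge rotating with angular velocity $\Dn u_t$. An actuator has a maximal torque, a sensor ignores small velocities, and a one-way damper resists rotation in one direction only. The law $D(s)=\min\{1,(s-1)_+\}$ has all three features. It is covered by our main theorem.

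\subsection{Previous Results and Mathematical Motivation}
Geredeli and Webster \cite{GW} obtain a compact global attractor for \eqref{plate} when $\Gamma_1=\Gamma$, $\Omega$ is star-shaped, $D\in C^1$ is increasing, and
\begin{equation}\label{old}
0<c_1\le D'(s)\le c_2\qquad\text{for }|s|\ge1 .
\end{equation}
Avalos, Geredeli and Webster \cite{AGW} allow an undamped clamped component of the boundary, remove the geometric condition on the damped component, and prove smoothness and finite dimensionality of the attractor. The corresponding von Karman theory is in \cite{CL}. For hinged plates with a local nonlinearity and linear interior damping, Loyola \cite{Loy} has recently obtained attractors under Schr\"odinger observability.

To our knowledge, all attractor results for moment feedback require $D$ to grow linearly at infinity, from below as well as from above. Experience with the wave equation suggests that the lower bound should matter. There, feedbacks which are weak at infinity can give arbitrarily slow decay of finite energy solutions \cite{VM}, and the decay rates available for saturated feedback concern more regular data \cite{VFP,Marx}. We show that for \eqref{plate} the lower bound can be dropped entirely, while the upper bound cannot be weakened at all.

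\subsection{Functional Setting}
Let $A=-\Delta$ with domain $V=(H^2\cap H^1_0)(\Omega)$, normed by $\|Av\|$, and let $\sH=V\times L^2(\Omega)$. Put $Bv=\Dn v|_{\Gamma_1}$, with adjoint $B^*:L^2(\Gamma_1)\to V'$, and put $a(u)=\|\nabla u\|^2-\gamma$. The energy
\[
\sE(u,u_t)=\tfrac12\|u_t\|^2+\tfrac12\|Au\|^2+\tfrac14\|\nabla u\|^4-\tfrac\gamma2\|\nabla u\|^2-(p,u)
\]
is continuous and bounded below on $\sH$, and its sublevel sets are bounded. Problem \eqref{plate} generates a continuous semiflow $S(t)$ on $\sH$ along which $\sE$ is nonincreasing (Section \ref{wp}).

\subsection{Main Results and Discussion}

\begin{assumption}\label{damp}
$D\not\equiv0$, $D$ is continuous at $0$, and $|D(s)|\le C(1+|s|)$ for all $s\in\R$.
\end{assumption}

\begin{assumption}\label{geom}
There is $C$ such that, for all $\lambda>0$ and $v\in V$,
\begin{equation}\label{hautus}
\lambda\|v\|\le C\big(\|(A-\lambda^2)v\|+\|Bv\|_{\Gamma_1}\big).
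\end{equation}
\end{assumption}

\begin{remark}
Assumption \ref{geom} \emph{holds on every smooth bounded domain when $\Gamma_1=\Gamma$}. More generally, it holds if $\Gamma_1\supset\{h\cdot\nu>0\}$ for some $h(x)=x-x_0$. This follows from Rellich's identity
\[
2\lambda^2\|v\|^2=\int_\Gamma(h\cdot\nu)|\Dn v|^2+2\operatorname{Re}\big((A-\lambda^2)v,h\cdot\nabla v\big)
\]
and the elementary bound
\begin{equation}\label{grad}
\|\nabla v\|\lesssim\lambda\|v\|+\|(A-\lambda^2)v\|,\qquad v\in V.
\end{equation}
Estimate \eqref{hautus} is the resolvent form of boundary observability for the wave equation \cite{BZ,Mil}, so it also holds under the geometric control condition of \cite{BLR}.
\end{remark}

\begin{theorem}\label{main}
Under Assumptions \ref{damp} and \ref{geom}, the dynamical system $(S(t),\sH)$ has a compact global attractor for every $\gamma\in\R$ and $p\in L^2(\Omega)$.
\end{theorem}

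Each part of Assumption \ref{damp} is necessary.

\begin{theorem}\label{fail}
Let $\Gamma_1=\Gamma$. There is no compact global attractor in any of the following cases.
\begin{enumerate}
\item[(a)] $D\equiv0$, with any $\Omega$, $\gamma$, $p$.
\item[(b)] $D$ is discontinuous at $0$, $\Omega$ is the unit disk, $p=0$, and $\gamma\ge0$ is suitably chosen.
\item[(c)] $\limsup_{|s|\to\infty}D(s)/s=\infty$ and $\Omega=\{(x,y):x^8+y^2<1\}$, with any $\gamma$, $p$.
\item[(d)] $\limsup_{|s|\to\infty}D(s)/s=\infty$, $D$ is odd, and $\Omega$ is the unit disk, with any $\gamma$, $p$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $\Gamma_1=\Gamma$. Problem \eqref{plate} has a compact global attractor for every smooth bounded $\Omega$ and all $\gamma,p$ if and only if $D$ satisfies Assumption \ref{damp}. The same equivalence holds if only convex domains and $\gamma\ge0$ are considered.
\end{corollary}

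\begin{remark}
Finite dimensionality cannot be added to Theorem \ref{main}. Suppose that $D$ vanishes near $0$, $\gamma=0$ and $p=0$. Small data in the span of finitely many eigenfunctions of $A$ generate bounded, undamped, complete trajectories. So the attractor contains balls of every finite dimension. We also note that Theorem \ref{fail} does not decide whether a superlinear feedback can succeed on some particular domain.
\end{remark}

\subsection{Technical Challenges and Contributions}
Under \eqref{old} the dissipation controls $\Dn u_t$ in $L^2$. Under Assumption \ref{damp} it controls only one sign of $\Dn u_t$, only in $L^1$, and only above a threshold. Three ingredients make up for this.
\begin{itemize}
\item The energy is observed by just half a time derivative of $\Dn u$ (Lemma \ref{stat}). This is a resolvent counterpart of the sharp trace estimates of Lasiecka and Triggiani \cite{LT}.
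\item Interpolation between $\Dn u_t\in L^1$ and $\Dn u\in L^\infty_tH^{1/2}(\Gamma)$ gives half a derivative at each dyadic frequency, but the bounds cannot be summed. Proposition \ref{key} sums them by showing that many frequencies cannot concentrate at the same times. It uses time intervals adapted to the frequency, an idea from Lebeau \cite{Leb}.
\item The Berger term produces a boundary integral whose sign, for the multiplier $h\cdot\nabla u$, is that of $h\cdot\nu$ \cite{GW}. We use a multiplier built from the spectral resolution of $A$, for which the sign is always favorable. No unique continuation theorem for the nonlinear plate is required.
\end{itemize}

\section{Abstract Formulation and Well-Posedness}\label{wp}

Let $\Psi(s)=\int_0^sD$ and $J(v)=\int_{\Gamma_1}\Psi(Bv)$. The functional $J:V\to[0,\infty]$ is convex and lower semicontinuous, and it vanishes on $H^2_0(\Omega)$. We interpret \eqref{plate} as
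\begin{equation}\label{abs}
u_{tt}+A^2u+\xi+a(u)Au=p\ \text{ in }V',\qquad \xi\in\partial J(u_t).
\end{equation}
The operator $(u,v)\mapsto(-v,A^2u+\partial J(v))$ is maximal monotone in $\sH$, since its resolvent equation is solved by minimizing a coercive convex functional on $V$. Its domain contains the dense set $\mathscr D(A^2)\times H_0^2(\Omega)$. The map $u\mapsto a(u)Au$ is locally Lipschitz from $V$ to $L^2(\Omega)$.

The theory of locally Lipschitz perturbations of maximal monotone operators \cite{CEL,CL} gives unique local \emph{strong} solutions for data in the domain. They are Lipschitz in time with values in $\sH$. They satisfy $\frac{d}{dt}\sE=-\langle\xi,u_t\rangle_{V',V}\le0$, and so they are global. They depend on the data in a locally Lipschitz way, uniformly on bounded time intervals. Their limits are the \emph{generalized} solutions, which define $S(t)$.

If $D$ grows at most linearly, then $s\mapsto\int_{\Gamma_1}\Psi(s)$ is continuous on $L^2(\Gamma_1)$. By the chain rule for subdifferentials, strong solutions then satisfy
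\begin{equation}\label{diss}
\xi=B^*m,\qquad m\in[D(s-),D(s+)]\ \text{ with } s=Bu_t,\qquad \frac d{dt}\sE=-\int_{\Gamma_1}ms .
\end{equation}

\section{Trace Estimates for the Linear Plate}

Assumption \ref{geom} is in force in this section and the next. Let $\sigma$ be arclength on $\Gamma$. Multiplying $(\Delta+\lambda^2)v$ by $h\cdot\nabla\bar v$, for a smooth field $h$ equal to $\nu$ on $\Gamma$, gives Rellich's estimate
\begin{equation}\label{rel}
\|\Dn v\|_\Gamma\lesssim\|\nabla v\|+\lambda\|v\|+\|(\Delta+\lambda^2)v\|+\|\partial_\sigma v\|_\Gamma,\qquad v\in H^2(\Omega),\ \lambda>0 .
\end{equation}
With \eqref{grad}, this yields
\begin{equation}\label{rel0}
\|\Dn v\|_\Gamma\lesssim\lambda\|v\|+\|(A-\lambda^2)v\|,\qquad v\in V,\ \lambda>0.
\end{equation}

\subsection{A Single Frequency}

\begin{lemma}\label{stat}
Let $\lambda\ge1$, and let $z\in V$ solve $(A^2-\lambda^4)z+B^*m=F$ with $m\in L^2(\Gamma_1)$ and $F\in L^2(\Omega)$. Put $\cR=\|m\|_{\Gamma_1}+\lambda^{-1}\|F\|$. Then
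\begin{align}
|\Dn z|_{1,\lambda}&\lesssim\lambda^2\|z\|+\cR,\label{upper}\\
\lambda^2\|z\|&\lesssim\lambda\|Bz\|_{\Gamma_1}+\cR.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: removing a boundary layer.} Extend $m$ by zero to $\Gamma$, and let $r$ be the distance to $\Gamma$. In a collar of each component of $\Gamma$,
\[
\Delta=\partial_r^2+\partial_\sigma^2+r\,q(r,\sigma)\partial_\sigma^2+\text{first order terms},
\]
with smooth coefficients. Let $\zeta(r)$ be a cutoff to the collar, equal to $1$ near $r=0$. On each component expand $m=\sum_\xi m_\xi e^{i\xi\sigma}$ in a Fourier series, put $\kappa=(\xi^2+\lambda^2)^{1/2}$, and define
\[
w_1=\zeta\sum_\xi m_\xi e^{i\xi\sigma}e^{-\kappa r},\qquad y=\zeta\sum_\xi m_\xi e^{i\xi\sigma}Y_\xi(r),\qquad
Y_\xi=\frac{\mathbf 1_{\{|\xi|\ge2\lambda\}}e^{-r\sqrt{\xi^2-\lambda^2}}-e^{-\kappa r}}{2\lambda^2}.
\]
Then $Y_\xi''+(\lambda^2-\xi^2)Y_\xi=-e^{-\kappa r}$ and $|Y_\xi^{(j)}|\lesssim\kappa^{j-2}e^{-\kappa r/2}$. For the latter, use $\kappa\asymp\lambda$ if $|\xi|<2\lambda$, and the mean value theorem otherwise. Since $\|r^le^{-\kappa r/2}\|_{L^2(0,\infty)}\asymp\kappa^{-l-1/2}$, Parseval's identity gives
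\begin{equation}\label{layer}
\|w_1\|+\|r(\Delta-\lambda^2)w_1\|+\|y\|_{2,\lambda}+\|(\Delta+\lambda^2)y+w_1\|_{1,\lambda}+|y|_{2,\lambda}+|\Dn y|_{1,\lambda}\lesssim\|m\|_\Gamma .
\end{equation}
The series converge in these norms, and $y|_\Gamma$ is a trigonometric polynomial. By Hardy's inequality, $\|(\Delta-\lambda^2)w_1\|_{H^{-1}}\lesssim\|m\|_\Gamma$.

Let $w=(A-\lambda^2)z$. For $\phi\in V$, the equation and Green's formula give
\[
(w,(A+\lambda^2)\phi)=(F,\phi)-\langle m,\Dn\phi\rangle,\qquad
(w_1,(A+\lambda^2)\phi)=((\lambda^2-\Delta)w_1,\phi)-\langle m,\Dn\phi\rangle .
\]
Hence $w-w_1=(A+\lambda^2)^{-1}[F+(\Delta-\lambda^2)w_1]$ and $\|w-w_1\|_{1,\lambda}\lesssim\cR$. In particular $\|Az\|\lesssim\lambda^2\|z\|+\cR$. The function $v=z-y$ satisfies $-(\Delta+\lambda^2)v=(w-w_1)+[(\Delta+\lambda^2)y+w_1]$. Therefore
\begin{equation}\label{vest}
\|(\Delta+\lambda^2)v\|_{1,\lambda}+|v|_{2,\lambda}\lesssim\cR,\qquad\|v\|_{2,\lambda}\lesssim\lambda^2\|z\|+\cR ,
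\end{equation}
and $v\in H^3(\Omega)$ by elliptic regularity.

\emph{Step 2: proof of \eqref{upper}.} Apply \eqref{rel} to $\lambda v$ and to $\zeta\partial_\sigma v$. The commutator $[\Delta,\zeta\partial_\sigma]$ has order two, so \eqref{vest} gives $|\Dn v|_{1,\lambda}\lesssim\lambda^2\|z\|+\cR$. Now use \eqref{layer}.

\emph{Step 3: proof of \eqref{lower}.} Let $v_0$ solve $(\Delta+\lambda^2+i\lambda)v_0=0$ with $v_0=v$ on $\Gamma$. Multiplying by $\bar v_0$ and taking imaginary and real parts, we get $\|v_0\|_{1,\lambda}^2\lesssim\lambda\|v\|_\Gamma\|\Dn v_0\|_\Gamma$. Together with \eqref{rel}, this gives
\[
\|v_0\|_{1,\lambda}+\|\Dn v_0\|_\Gamma\lesssim|v|_{1,\lambda}\lesssim\lambda^{-1}\cR .
\]
Now \eqref{hautus}, applied to $v-v_0\in V$, gives $\lambda\|v\|\lesssim\|\Dn v\|_{\Gamma_1}+\lambda^{-1}\cR$. We conclude by \eqref{layer}.
\end{proof}

\subsection{An Endpoint Estimate with the Angular Velocity in $L^1$}

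Fix a real even $\psi\in C_c^\infty(\R)$, supported in $\{1/4\le|\tau|\le4\}$, with $\sum_{k\in\mathbb Z}\psi(4^{-k}\tau)^2=1$ for $\tau\ne0$. For a function $f$ of time, define $f_k$ by $\hat f_k=\psi(4^{-k}\tau)\hat f$.

\begin{proposition}\label{key}
Let $k_0\ge3$ be an integer. Let $z\in L^2(\R;V)$, $m$ and $F$ be supported in $|t|\le2$ and satisfy
\[
z_{tt}+A^2z+B^*m=F,\qquad\|z_t(t)\|\le1,\qquad\|F(t)\|\le2^{k_0},\qquad\|m\|_{L^2(\Sigma)}\le1 .
\]
Put $f=\Dn z$. Let $g\in L^1(\Sigma)$ and $\epsilon\ge0$ satisfy $|f_k-g_k|\le\epsilon$ on $\Sigma$ for all $k\ge k_0$, and suppose that $f_t$ and $g_t$ are finite measures on $\Sigma$. Then for every $R\ge1$,
\begin{equation}\label{keyest}
\int_{|\tau|\ge4^{k_0}}|\tau|\,\|\hat f\|_{\Gamma_1}^2\,d\tau\le C\Big(\|m\|^2_{L^2(\Sigma)}+R^{-1}+\sqrt{\epsilon R}\,\|f_t\|_\cM+R\|g_t\|_\cM\Big),
\end{equation}
where $C$ is independent of $k_0$, $\epsilon$, $R$ and the functions involved.
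\end{proposition}

\begin{proof}
All indices $i,k$ below are at least $k_0$. It suffices to estimate
\begin{equation}\label{sum}
\sum_k\int_\R4^k\|f_k(t)\|_{\Gamma_1}^2\,dt .
\end{equation}
The integrand is at most $b_k(t):=|f_k(t)|^2_{1,2^k}$. Let $\rho_k(t)=2^k(1+2^k|t|)^{-8}$ and
\[
E_k(t)=\|\partial_tz_k\|^2+16^k\|z_k\|^2+4^{-k_0}\|F_k\|^2 .
\]
The functions $\partial_tz_k$ and $4^kz_k$ are Littlewood--Paley pieces of $z_t$. Young's inequality, and the Littlewood--Paley inequality in $L^2$ and $L^4$ for Hilbert space valued functions \cite{St}, give
\begin{equation}\label{LP}
\sup_k\|E_k\|_{L^\infty}+\Big\|\sum_kE_k\Big\|_{L^1}+\Big\|\sum_kE_k\Big\|_{L^2}\lesssim1 .
\end{equation}

\emph{Step 1: intervals of length $2^{-k}$.} Choose a Schwartz function $\Theta$ with $|\Theta|\ge1$ on $[0,1]$ and $\operatorname{supp}\hat\Theta\subset[-1,1]$. For a dyadic interval $I=[t_I,t_I+2^{-k})$ put $\Theta_I(t)=\Theta(2^k(t-t_I))$. The function $\Theta_Iz_k$ has time frequencies $|\tau|\asymp4^k$. It solves the plate equation with moment $\Theta_Im_k$ and source $\Theta_IF_k+2\Theta_I'\partial_tz_k+\Theta_I''z_k$. By \eqref{upper} with $\lambda^2=|\tau|$ and Plancherel's theorem,
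\begin{equation}\label{loc}
\int_Ib_k\lesssim\int_\R\frac{E_k+\|m_k\|_{\Gamma_1}^2}{(1+2^k|t-t_I|)^8}\,dt\lesssim\int_I\rho_k*E_k+\int_I\rho_k*\|m_k\|^2_{\Gamma_1}.
\end{equation}
In particular $\sum_k\int b_k\lesssim1$. Let $b_k'=b_k$ on those $I$ for which the first term on the right of \eqref{loc} is the larger one, and let $b_k'=0$ on the others. Then
\begin{equation}\label{bprime}
\sum_k\int(b_k-b_k')\lesssim\|m\|_{L^2(\Sigma)}^2,\qquad\int_Ib_k'\lesssim\int_I\rho_k*E_k\lesssim2^{-k}.
\end{equation}

\emph{Step 2: weights.} Introduce the Peetre maximal function $c_k$ and a weight $W_k$ by
\[
c_k(t)=\sup_{t'}\frac{\|f_k(t')\|_{L^\infty(\Gamma)}}{(1+4^k|t-t'|)^2},\qquad W_k(t)=1+R^{-1}\max_{i\le k}2^{\min(i,k-i)/4}c_i(t).
\]
By definition,
\begin{equation}\label{slow}
c_k(t)\le(1+4^k|t-t'|)^2c_k(t'),\qquad W_k(t)\le(1+4^k|t-t'|)^2W_k(t').
\end{equation}
Since $f_k$ is reproduced by convolution with a Schwartz kernel of width $4^{-k}$, we have $c_k\lesssim\big[4^k(1+4^k|\cdot|)^{-2}\big]*\|f_k\|_{L^\infty(\Gamma)}$. Since $\Gamma$ is one dimensional, $\|f_k\|^2_{L^\infty(\Gamma)}\lesssim\|f_k\|_\Gamma\|f_k\|_{H^1(\Gamma)}\lesssim2^{-k}b_k$. Consequently
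\begin{equation}\label{csum}
\sum_i2^i\int c_i^2\lesssim1 .
\end{equation}

We also claim that, at every time,
\begin{equation}\label{weight}
\sum_kc_k^\alpha W_k^{-2}\lesssim R^\alpha\qquad(\alpha=\tfrac12,1).
\end{equation}
Indeed, if $W_k<2^{l+1}$, then $c_i\le2^{l+1}R\,2^{-\min(i,k-i)/4}$ for all $i\le k$, and so $\sum_{i\le k}c_i^\alpha\lesssim(2^lR)^\alpha$. The indices $k$ with $2^l\le W_k<2^{l+1}$ therefore contribute at most $C4^{-l}(2^lR)^\alpha$ in total. Summing over $l\ge0$ proves \eqref{weight}.

\emph{Step 3: the times with $W_k\le2$.} On $\Sigma$ we have $|f_k|\le\min(|f_k|,\epsilon)+|g_k|$, and hence $|f_k|^2\le\sqrt{\epsilon c_k}\,|f_k|+c_k|g_k|$. Let $\mu_f$ and $\mu_g$ be the time marginals of $|f_t|$ and $|g_t|$. Then $4^k\|f_k\|_{L^1(\Gamma_1)}\lesssim\rho_{2k}*\mu_f$, and likewise for $g$. By \eqref{slow}, $\rho_{2k}*(c_k^\alpha W_k^{-2})\lesssim c_k^\alpha W_k^{-2}$. Fubini's theorem and \eqref{weight} now give
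\begin{align*}
\sum_k\int_{\{W_k\le2\}}4^k\|f_k\|^2_{\Gamma_1}&\lesssim\sqrt\epsilon\int\sum_kc_k^{1/2}W_k^{-2}\,d\mu_f+\int\sum_kc_kW_k^{-2}\,d\mu_g\\
&\lesssim\sqrt{\epsilon R}\,\|f_t\|_\cM+R\|g_t\|_\cM .
\end{align*}

\emph{Step 4: the times with $W_k>2$.} These are covered by the sets $X_{ik}=\{c_i>R\,2^{-\min(i,k-i)/4}\}$ with $i\le k$.

Suppose that $k/2<i\le k$. A dyadic interval of length $4^{-i}$ lies in one of length $2^{-k}$, so the integral of $b_k'$ over it is $O(2^{-k})$. On this interval $c_i$ varies by a factor of at most $4$. Hence $\int b_k'c_i^2\lesssim2^{2i-k}\int c_i^2$. By Chebyshev's inequality and \eqref{csum},
\[
\sum_k\sum_{k/2<i\le k}\int_{X_{ik}}b_k'\lesssim R^{-2}\sum_i\sum_{k\ge i}2^{-(k-i)/2}\,2^i\int c_i^2\lesssim R^{-2}.
\]

Suppose that $i\le k/2$. By \eqref{slow}, every dyadic interval of length $2^{-k}$ which meets $X_{ik}$ lies in the set $X=\bigcup_i\{c_i>R\,2^{-i/4}/4\}$. This set does not depend on $k$, and $|X|\lesssim R^{-2}$ by \eqref{csum}. Using \eqref{bprime}, \eqref{LP} and the Hardy--Littlewood maximal theorem,
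\[
\sum_k\int_{\bigcup_{i\le k/2}X_{ik}}b_k'\lesssim\sum_k\int_X\rho_k*E_k\le\Big\|\sum_kE_k\Big\|_{L^2}\Big\|\sup_k\rho_k*\mathbf 1_X\Big\|_{L^2}\lesssim|X|^{1/2}\lesssim R^{-1}.
\]
Steps 3 and 4 and the first bound in \eqref{bprime} together estimate \eqref{sum}.
\end{proof}

\section{Long Time Behavior---Proof of Theorem \ref{main}}

\subsection{Overview of the Proof}\label{over}
We apply Theorem \ref{hale} of the Appendix. Orbits of bounded sets are bounded because $\sE$ is nonincreasing. Point dissipativity and asymptotic smoothness will both follow from a study of solutions which lose little energy on a time interval. We translate this interval to $[-2,2]$.

Replacing $(u,p,D(s))$ by $(-u,-p,-D(-s))$ if necessary, we fix $K>0$ with $D(K)>0$. Assumption \ref{damp} is used only through \eqref{diss} and the following inequalities. For $m\in[D(s-),D(s+)]$ and every $\delta>0$,
\begin{equation}\label{twofacts}
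m^2\le\delta+C_\delta\,ms,\qquad s\le K+ms/D(K).
\end{equation}

Fix $\theta\in C_c^\infty(-2,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. Let $u^n$ be strong solutions on $[-2,2]$ with bounded energies, whose energy losses on $[-2,2]$ tend to $0$. Put $z^n=\theta u^n$ and $f^n=\Dn z^n$. Then
\begin{equation}\label{zn}
z^n_{tt}+A^2z^n+B^*(\theta m^n)=F^n:=\theta p+2\theta'u^n_t+\theta''u^n-a(u^n)Az^n,
\end{equation}
and $F^n$ is bounded in $L^\infty(\R;L^2(\Omega))$. By \eqref{diss} and \eqref{twofacts},
\begin{equation}\label{oneside}
\|\theta m^n\|_{L^2(\Sigma)}\to0,\qquad f^n_t\le q^n+r^n\ \text{ on }\Sigma .
\end{equation}
Here $q^n=K\theta+|\theta'Bu^n|$ is bounded in $L^2(\Sigma)$, and $r^n=\theta m^nBu^n_t/D(K)\ge0$ tends to $0$ in $L^1(\Sigma)$. Since $f^n_t$ has integral zero,
\begin{equation}\label{L1}
\|f^n_t\|_{L^1(\Sigma)}=2\|(f^n_t)_+\|_{L^1(\Sigma)}\le2\|q^n\|_{L^1(\Sigma)}+o(1).
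\end{equation}

\subsection{Point Dissipativity}

We first construct the multiplier. Let $(e_j)$ be a real orthonormal basis of $L^2(\Omega)$ with $Ae_j=\lambda_j^2e_j$ and $0<\lambda_1\le\lambda_2\le\dots$. Let $V_0$ be the set of finite real sums $v=\sum v_je_j$.

\begin{lemma}\label{mult}
There are a symmetric bilinear form $\cG$ on $V_0$ and a skew-symmetric linear map $\cK:V_0\to L^2(\Omega)$ such that
\[
\cG(v,v)\asymp\|\nabla v\|^2,\qquad\cG(Av,v)\gtrsim\|Av\|^2,\qquad\|\cK v\|\lesssim\|A^{7/8}v\|,
\]
and, for every $a\in\R$,
\begin{equation}\label{comm}
2(A^2v+aAv,\cK v)=2\langle BAv,Bv\rangle+a\|Bv\|_{\Gamma_1}^2-2\cG(Av,v)-a\cG(v,v).
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\delta<\min(1,\lambda_1/2)$. If $v$ involves only frequencies $\lambda_j\in[y-\delta,y+\delta]$, then $\|(A-y^2)v\|\le3\delta y\|v\|$. For small $\delta$, \eqref{hautus} and \eqref{rel0} give $\|Bv\|_{\Gamma_1}\asymp y\|v\|$, with constants independent of $\delta$. Take a real $\eta\in C_c^\infty(-\delta,\delta)$ with $\int\eta^2=1$, put $\Pi_y=\eta(A^{1/2}-y)$, and define
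\[
\cG(v,w)=\int_\R\langle B\Pi_yv,B\Pi_yw\rangle\,dy=\sum_{j,l}\beta(\lambda_j-\lambda_l)\langle Be_j,Be_l\rangle v_jw_l .
\]
Here $\beta(x)=\int\eta(x+y)\eta(y)\,dy$ is even, smooth and compactly supported, and $\beta(0)=1$. We have $\cG(v,v)\asymp\int y^2\|\Pi_yv\|^2dy\asymp\|\nabla v\|^2$. Writing $A=y^2+(A-y^2)$, we also find, for small $\delta$,
\[
\cG(Av,v)\ge\int_{\lambda_1/2}^\infty(cy^4-C\delta y^3)\|\Pi_yv\|^2\,dy\gtrsim\|Av\|^2 .
\]

Fix such a $\delta$ and set
\[
k(x,y)=\frac{1-\beta(x-y)}{x^2-y^2},\qquad\cK v=\sum_{j,l}k(\lambda_j,\lambda_l)\langle Be_j,Be_l\rangle v_le_j .
\]
The kernel $k$ is smooth and antisymmetric for $x,y>0$. After symmetrization, the left side of \eqref{comm} equals
\[
\sum_{j,l}(\lambda_j^2+\lambda_l^2+a)\big(1-\beta(\lambda_j-\lambda_l)\big)\langle Be_j,Be_l\rangle v_jv_l,
\]
which is the right side.

For $x,y\ge\lambda_1$ we have $|k|+|\partial_yk|\lesssim(y+|x^2-y^2|)^{-1}$. By \eqref{rel0}, the operators $T_y=Bk(A^{1/2},y)$ and $T_y'=B\partial_yk(A^{1/2},y)$ are uniformly bounded from $L^2(\Omega)$ to $L^2(\Gamma_1)$. If $v$ involves only frequencies in $[y,y+1)$, then
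\[
\cK v=T_y^*Bv+\int_y^{y+1}(T'_{x})^*B\mathbf 1_{(x,\infty)}(A^{1/2})v\,dx,
\]
so $\|\cK v\|\lesssim y\|v\|$ by \eqref{rel0}. Split a general $v$ into such pieces, with $y=\lambda_1,\lambda_1+1,\dots$. Since $\sum y^{-3/2}<\infty$, the Cauchy--Schwarz inequality gives $\|\cK v\|\lesssim\|A^{7/8}v\|$.
\end{proof}

\begin{theorem}\label{point}
There is $N_*=N_*(\Omega,\Gamma_1,K,\gamma,p)$ such that every generalized solution with constant energy on $[-2,2]$ has $\sE\le N_*^2$.
\end{theorem}

\begin{proof}
Let $\sE\equiv N^2$ with $N$ large. All constants below are independent of $N$ and of the solution $u$. On $[-2,2]$ we have $\|u_t\|^2+\|Au\|^2+\|\nabla u\|^4\asymp N^2$. The trace theorem and interpolation give
\begin{equation}\label{78}
\|Bu\|_{\Gamma_1}\lesssim\|A^{7/8}u\|\lesssim N^{7/8}.
\end{equation}
Put $z=\theta u$, $f=\Dn z$ and $a=a(u(t))$. Approximate $u$ by strong solutions and pass to the limit in \eqref{zn}--\eqref{L1}. We obtain
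\begin{equation}\label{und}
z_{tt}+A^2z=F:=F_0-aAz,\qquad\|F_0(t)\|\lesssim N,\quad\|F(t)\|\lesssim N^2,\quad\|f_t\|_\cM\lesssim N^{7/8},
\end{equation}
where $F_0=\theta p+2\theta'u_t+\theta''u$.

\emph{Step 1: the multiplier identity.} Let $P_n$ be the projection onto the span of $e_1,\dots,e_n$, and let $v=P_nz$. Then $A^2v+aAv=P_nF_0-v_{tt}$. By skew-symmetry, $\int(v_{tt},\cK v)\,dt=0$. Also $BAv=BA^{-1}(P_nF_0-v_{tt})-aBv$. Integrating \eqref{comm} in time therefore gives
\begin{multline*}
\int\big[2\cG(Av,v)+a\cG(v,v)+a\|Bv\|^2_{\Gamma_1}\big]dt\\
=2\int\langle BA^{-1}v_t,Bv_t\rangle\,dt+2\int\big[\langle BA^{-1}P_nF_0,Bv\rangle-(P_nF_0,\cK v)\big]dt .
\end{multline*}
By \eqref{78}, the last integral and the terms containing $\gamma$ are $O(N^{15/8})$. The term $\|\nabla u\|^2\|Bv\|^2_{\Gamma_1}$ on the left is nonnegative, and we drop it.

To let $n\to\infty$, note that $(A^2-\tau^2)\hat z=\hat F$ implies $\tau^2A^{-1}\hat z=|\tau|\hat z+[(A+|\tau|)^{-1}-A^{-1}]\hat F$. Hence
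\begin{equation}\label{dom}
\tau^2|\langle BA^{-1}\hat z,B\hat z\rangle|\le|\tau|\,\|B\hat z\|^2_{\Gamma_1}+C\|\hat F\|\,\|B\hat z\|_{\Gamma_1}.
\end{equation}
The same holds for $P_nz$ and $P_nF$. In both cases the right side is at most $C(\|A\hat z\|^2+\tau^2\|\hat z\|^2+\|\hat F\|^2)$, by \eqref{upper} for $|\tau|\ge1$ and the trace theorem for $|\tau|\le1$. Plancherel's theorem and dominated convergence yield
\begin{equation}\label{Q}
\int\theta^2\big(\|Au\|^2+\|\nabla u\|^4\big)dt\lesssim|Q|+N^{15/8},\qquad Q=\int\tau^2\langle BA^{-1}\hat z,B\hat z\rangle\,d\tau .
\end{equation}

\emph{Step 2: the estimate of $Q$.} Choose $\Lambda=2^{k_0}\asymp N$. Apply Proposition \ref{key} to $z/(CN)$, with $g$ equal to its normal derivative, $\epsilon=0$ and $R=N^{1/16}$. By \eqref{und},
\[
\int_{|\tau|\ge\Lambda^2}|\tau|\,\|\hat f\|^2_{\Gamma_1}d\tau\lesssim N^2(R^{-1}+RN^{-1/8})\lesssim N^{2-1/16}.
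\]
Let $\chi\in C_c^\infty(\R)$ be even, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Write $Q=Q_0+Q_1$, where $Q_0$ carries the weight $\chi(\tau/\Lambda^2)^2$. By \eqref{dom},
\[
|Q_1|\lesssim N^{2-1/16}+N^2\Lambda^{-1}N^{1-1/32}\lesssim N^{2-1/32}.
\]
Define $w$ by $\hat w=\chi(\tau/\Lambda^2)\widehat{z_t}$, so that $Q_0=\int\langle BA^{-1}w,Bw\rangle\,dt$. We have $\|w(t)\|\lesssim N$, $\|Aw(t)\|\lesssim\Lambda^2N$ and $\|Bw\|_{L^1(\Sigma)}\lesssim\|f_t\|_\cM$. Since $H^{2+1/16}(\Omega)\subset C^1(\overline\Omega)$,
\[
\|BA^{-1}w(t)\|_{L^\infty(\Gamma_1)}\lesssim\|A^{1/32}w(t)\|\lesssim N\Lambda^{1/16}.
\]
Thus $|Q_0|\lesssim N^{1+1/16+7/8}=N^{2-1/16}$.

\emph{Step 3: conclusion.} The left side of \eqref{Q} is now $O(N^{2-1/32})$. Multiplying \eqref{und} by $z$ gives
\[
\int\|z_t\|^2dt=\int\big[\|Az\|^2+a\|\nabla z\|^2-(F_0,z)\big]dt\lesssim N^{2-1/32}.
\]
Since $\theta=1$ on $[-1,1]$, these two bounds give $N^2\lesssim N^{2-1/32}$. This bounds $N$.
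\end{proof}

\subsection{Asymptotic Smoothness---Completion of the Proof of Theorem \ref{main}}

\begin{lemma}\label{comp}
Let $u^n$ be generalized solutions on $[-2,2]$ with bounded energies, whose energy losses on $[-2,2]$ tend to $0$. Then $(u^n,u^n_t)$ has a subsequence which converges in $L^2(-1,1;\sH)$.
\end{lemma}

\begin{proof}
By approximation we may assume that the $u^n$ are strong solutions, and we use the notation of Section \ref{over}. By the Arzel\`a--Ascoli theorem, a subsequence of $z^n$ converges in $C([-2,2];H^{7/4}(\Omega))$. Along it, $f^n\to f$ in $L^2(\R\times\Gamma)$ for some $f$. By \eqref{upper}, $f^n$ is bounded in $H^{1/2}(\R;L^2(\Gamma))$, so $f$ belongs to this space.

Let $\varphi$ be the mollification of $f$ in time at scale $h$. By Plancherel's theorem and dominated convergence, $\|\varphi_t\|_{L^2}=O(h^{-1/2})$ and $\|f-\varphi\|_{L^2}=o(h^{1/2})$. Mollifying in $\sigma$ as well, we find for every $\delta>0$ a function $\varphi\in C_c^\infty(\R\times\Gamma)$ with
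\[
(1+\|\varphi_t\|_{L^2})\,\|f-\varphi\|_{L^2}<\delta .
\]
For $\epsilon>0$ put $g^n=\operatorname{sgn}(f^n-\varphi)\,(|f^n-\varphi|-\epsilon)_+$. Then $g^n_t=(f^n_t-\varphi_t)\mathbf 1_{\{|f^n-\varphi|>\epsilon\}}$, and $g_t^n$ has integral zero over $\Sigma$. By \eqref{oneside},
\[
\|g_t^n\|_{L^1(\Sigma)}=2\|(g_t^n)_+\|_{L^1(\Sigma)}\le\frac2\epsilon\big(\|q^n\|_{L^2}+\|\varphi_t\|_{L^2}\big)\|f^n-\varphi\|_{L^2}+2\|r^n\|_{L^1}\le\frac{C\delta}\epsilon+o(1).
\]
Moreover $|f^n-g^n-\varphi|\le\epsilon$, and $\varphi$ is smooth. Hence $|(f^n-g^n)_k|\le C\epsilon$ for all $n$ and all $k\ge k_0$, provided $k_0$ is large in terms of $\varphi$ and $\epsilon$. After dividing $z^n$ by a fixed constant, Proposition \ref{key} and \eqref{L1} give
\[
\limsup_{n\to\infty}\int_{|\tau|\ge4^{k_0}}|\tau|\,\|\hat f^n\|_{\Gamma_1}^2d\tau\lesssim R^{-1}+\sqrt{\epsilon R}+R\delta/\epsilon .
\]
Choosing $R$, then $\epsilon$, then $\delta$, we make the right side as small as we wish. By \eqref{lower} and \eqref{oneside},
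\[
\lim_{k_0\to\infty}\limsup_{n\to\infty}\int_{|\tau|\ge4^{k_0}}\tau^2\|\hat z^n\|^2d\tau=0 .
\]
Since $z^n$ converges in $L^2(\R\times\Omega)$, it follows that $z_t^n$ does too. Finally, \eqref{zn} gives
\[
\int\|A(z^n-z^l)\|^2dt=\int\big[\|z^n_t-z^l_t\|^2+(F^n-F^l,z^n-z^l)-\theta\langle m^n-m^l,f^n-f^l\rangle\big]dt,
\]
which tends to $0$ as $n,l\to\infty$.
\end{proof}

\begin{theorem}\label{asym}
If $(y_n)$ is bounded in $\sH$ and $t_n\to\infty$, then $S(t_n)y_n$ has a convergent subsequence. In particular, $(S(t),\sH)$ is asymptotically smooth.
\end{theorem}

\begin{proof}
We work in a fixed sublevel set of $\sE$ containing all the $y_n$. Lemma \ref{comp} has the following consequence.
\begin{quote}
$(*)$ For each $r>0$ there is $\delta>0$ such that the trajectories on $[-2,2]$ with energy loss at most $\delta$ contain no infinite $r$-separated subset of $L^2(-1,1;\sH)$.
\end{quote}
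Indeed, an open ball of radius $r/2$ contains at most one point of an $r$-separated set. If $(*)$ failed, we could therefore choose inductively an $r/2$-separated sequence whose $n$th member loses energy at most $1/n$. This contradicts the lemma.

Next, let $u,v$ be strong solutions and $z=u-v$. By monotonicity of $\partial J$,
\[
\tfrac12\tfrac d{dt}\big[\|z_t\|^2+\|Az\|^2+a(u)\|\nabla z\|^2\big]\le(Au,u_t)\|\nabla z\|^2-(a(u)-a(v))(Av,z_t)\le C\|\nabla z\| .
\]
So for $s\le t$, and also for generalized solutions,
\begin{equation}\label{diff}
\|(z,z_t)(t)\|_\sH^2\le\|(z,z_t)(s)\|^2_\sH+C(1+t-s)\sup_{[s,t]}\|\nabla z\| .
\end{equation}

Put $U^n(t)=(u^n,u_t^n)(t)=S(t+t_n)y_n$, and suppose that $U^n(0)$ has no convergent subsequence. Passing to a subsequence, we may assume that:
\begin{itemize}
\item the points $U^n(0)$ are $2r$-separated, for some $r>0$;
\item $u^n$ converges in $C([-T,0];H^1_0(\Omega))$ for each $T$;
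\item $\sE(U^n(-j))$ converges to a limit $\ell_j$ for each integer $j\ge0$.
\end{itemize}
The sequence $\ell_j$ is monotone and bounded. Hence $\ell_{j+2}-\ell_{j-2}<\delta$ for some $j\ge2$, where $\delta$ comes from $(*)$. For large $n$, $U^n$ loses energy less than $\delta$ on $[-j-2,-j+2]$. But \eqref{diff} shows that $\|U^n(s)-U^l(s)\|_\sH\ge r$ for all $s\in[-j-2,0]$ and all large $n\ne l$. This contradicts $(*)$.
\end{proof}

By Theorem \ref{asym}, each trajectory approaches its $\omega$-limit set, which is nonempty, compact and invariant. The energy is constant on this set, so it is at most $N_*^2$ there by Theorem \ref{point}. Every trajectory therefore enters the bounded set $\{\sE\le N_*^2+1\}$ and stays in it. Theorem \ref{hale} now gives Theorem \ref{main}. \qed

\section{Necessity of the Damping Conditions---Proof of Theorem \ref{fail}}

In this section $\Gamma_1=\Gamma$. In case (a) the energy is conserved, so there is no bounded absorbing set. In the other cases we construct rapidly oscillating \emph{clamped} motions which the feedback hardly disturbs.

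\subsection{A Criterion for Nonexistence}
Let $\Psi^*(\mu)=\sup_s(\mu s-\Psi(s))$.

\begin{lemma}\label{crit}
Let $w_n\to w$ in $V$, $a_0=a(w)$ and $M_n\in L^2(\Gamma)$, with $A^2w_n+B^*M_n+a_0Aw=p$. Let $\Phi_n\in C^2(\R;H^4\cap H^2_0)$ be real, and suppose that:
\begin{enumerate}
\item[(i)] $0<c\le\|(\Phi_n,\partial_t\Phi_n)(t)\|_\sH\le C$, $\sup_t\|\Phi_n\|\to0$, and $\partial_t\Phi_n(t)\rightharpoonup0$ in $L^2(\Omega)$ for each $t$;
\item[(ii)] $\sup_t\|\partial_t^2\Phi_n+\Delta^2\Phi_n-a_0\Delta\Phi_n\|\to0$;
\item[(iii)] $\int_0^T\int_\Gamma\Psi^*(M_n-\Delta\Phi_n)\to0$ for each $T>0$.
\end{enumerate}
Then $(S(t),\sH)$ has no compact global attractor.
\end{lemma}

\begin{proof}
Put $v=w_n+\Phi_n$ and $\mu=M_n-\Delta\Phi_n|_\Gamma$. By Green's formula, $v_{tt}+A^2v+B^*\mu+a_0Av=p+r_n$, where $\sup_t\|r_n\|\to0$. Let $u$ be a strong solution of \eqref{abs} in a fixed bounded set, and let $z=u-v$. Since $v_t\in H^2_0$, we have $Bv_t=0$ and $J(v_t)=0$. Hence
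\[
\langle\xi-B^*\mu,z_t\rangle_{V',V}\ge J(u_t)-\langle\mu,Bu_t\rangle\ge-\int_\Gamma\Psi^*(\mu).
\]
Also $|a(u)-a_0|\le C\|Az\|+o(1)$, because $v\to w$ in $H^1_0$ uniformly in time. Therefore
\[
\tfrac d{dt}\|(z,z_t)\|_\sH^2\le C\|(z,z_t)\|_\sH^2+2\int_\Gamma\Psi^*(\mu)+o(1).
\]
Let $y_n=(v,v_t)(0)$, a bounded sequence. By Gronwall's inequality and density, for each $T>0$,
\[
S(T)y_n=(w,0)+(\Phi_n,\partial_t\Phi_n)(T)+o(1)\quad\text{in }\sH .
\]
The middle term tends weakly to zero and has norm at least $c$. So $\liminf_n\operatorname{dist}(S(T)y_n,\mathbf A)\ge c$ for every compact set $\mathbf A$ and every $T$. No compact set attracts $\{y_n\}$.
\end{proof}

In cases (c) and (d) we take for $w$ a minimizer of $\sE(\cdot,0)$ on $V$, so that $A^2w+a_0Aw=p$. By the symmetry used in Section \ref{over}, we may assume that $D(s_n)/s_n\to\infty$ for some $s_n\to+\infty$. Since $\Psi(s)\ge D(s_n)(s-s_n)_+$,
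\begin{equation}\label{conj}
\Psi^*(\mu)\le s_n\mu\qquad\text{for }0\le\mu\le D(s_n).
\end{equation}
We therefore look for moments bounded by $D(s_n)$ whose $L^1$ norm is $O(1/D(s_n))$.

\subsection{Concentration in Space---Case (c)}
We use a clamped version of the classical bouncing ball quasimodes \cite{BB}. Write $\Omega=\{|y|<h(x)\}$ with $h=(1-x^8)^{1/2}$. Let $\lambda$ be a large root of $\tan\lambda+\tanh\lambda=0$. The gaps between these roots tend to $\pi$. The function
\[
Y(\eta)=\cos\lambda\eta-\cos\lambda\,\frac{\cosh\lambda\eta}{\cosh\lambda}
\]
satisfies $Y(\pm1)=Y'(\pm1)=0$ and $Y''''=\lambda^4Y$. On $[-1,1]$ we have $|Y^{(j)}|\le2\lambda^j$ and $\|\lambda^{-2}Y''+Y\|_{L^2}\lesssim\lambda^{-1/2}$.

Let $X$ be the ground state of $-X''+x^8X=\mu_0X$ on $\R$. It is a Schwartz function. Let $\zeta\in C_c^\infty(-\frac12,\frac12)$ equal $1$ near $0$. Put
\[
\varepsilon=\lambda^{-1/5},\qquad\chi(x)=\varepsilon^{-1/2}X(x/\varepsilon)\zeta(x),\qquad\phi=\lambda^{-2}\chi(x)Y(y/h(x)).
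\]
Then $\phi\in C^\infty(\overline\Omega)\cap H^2_0$, $\lambda^2\|\phi\|\asymp1$, and $-\chi''+\lambda^2x^8\chi=\mu_0\varepsilon^{-2}\chi+o(1)$ in $L^2(\R)$.

For $1\le l\le4$ and $|x|\le\frac12$ we have $\lambda|\partial_x^l(1/h)|\lesssim\varepsilon^{3-l}|x/\varepsilon|^{8-l}$. So $l\geq 1$ derivatives in $x$ cost $\varepsilon^{-l}$ when they fall on $\chi$, and at most $\varepsilon^{3-l}$ when they fall on the other factors. Also $h^{-4}=1+2x^8+O(x^{16})$. With $Y=Y(y/h)$ and errors measured in $L^2(\Omega)$, this gives
\[
\partial_y^4\phi=\lambda^2(1+2x^8)\chi Y+O(\varepsilon^6),\qquad
\partial_x^2\partial_y^2\phi=-\chi''Y+O(\varepsilon+\varepsilon^{-2}\lambda^{-1/2}),\qquad\partial_x^4\phi=O(\varepsilon^6).
\]
Note that $\varepsilon^{-2}\lambda^{-1/2}=\varepsilon^{1/2}$. Hence $\Delta^2\phi=(\lambda^4+2\mu_0\varepsilon^{-2}\lambda^2)\phi+o(1)$. In the same way, $-\Delta\phi=\lambda^2\phi+o(1)$, which also shows that $\lambda^2\phi\rightharpoonup0$. Thus, as $\lambda\to\infty$, conditions (i) and (ii) hold for
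\[
\Phi=\cos(\omega t)\phi,\qquad\omega^2=\lambda^4+(2\mu_0\varepsilon^{-2}+a_0)\lambda^2 .
\]

On $\Gamma$ we have $\Delta\phi=\lambda^{-2}\chi Y''(\pm1)|\nabla(y/h)|^2$. So $|\Delta\phi|\le C_0\varepsilon^{-1/2}$ there, $\|\Delta\phi\|_\Gamma\lesssim1$ and $\|\Delta\phi\|_{L^1(\Gamma)}\lesssim\varepsilon^{1/2}$. For each large $n$ take the largest root $\lambda$ with $2C_0\varepsilon^{-1/2}\le D(s_n)$. Then $\varepsilon^{-1/2}\asymp D(s_n)$. Let $\Phi_n$ be the corresponding $\Phi$, and set
\[
M_n=|\Delta\phi|\ \text{ on }\Gamma,\qquad w_n=w-A^{-2}B^*M_n .
\]
Since $M_n\rightharpoonup0$ in $L^2(\Gamma)$ and $B^*$ is compact, $w_n\to w$ in $V$. The static moment $M_n$ ensures that $0\le M_n-\Delta\Phi_n\le2M_n\le D(s_n)$, so only one side of the graph of $D$ matters. By \eqref{conj}, the integral in (iii) is $O(Ts_n/D(s_n))$, which tends to $0$. Lemma \ref{crit} proves (c).

\subsection{The Disk---Cases (b) and (d)}
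Use polar coordinates $(\varrho,\sigma)$. Let $q\ge0$ be an integer, and let $\omega>0$ be a root of the Bessel function equation
\begin{equation}\label{freq}
J_q'(\sqrt\omega)I_q(\sqrt\omega)-J_q(\sqrt\omega)I_q'(\sqrt\omega)=0 .
\end{equation}
Then $J_q(\sqrt\omega)\ne0$, and
\[
\phi=\frac{e^{iq\sigma}}{2\omega}\left(\frac{I_q(\varrho\sqrt\omega)}{I_q(\sqrt\omega)}-\frac{J_q(\varrho\sqrt\omega)}{J_q(\sqrt\omega)}\right)
\]
belongs to $H^2_0$ and solves $\Delta^2\phi=\omega^2\phi$. Moreover,
\begin{equation}\label{disk}
\Delta\phi|_\Gamma=e^{iq\sigma},\qquad\|\Delta\phi\|^2=\omega^2\|\phi\|^2=\pi/2,\qquad|\Delta\phi+\omega\phi|\le\varrho^q .
\end{equation}
The second relation follows from Rellich's identity $4\|\Delta\phi\|^2=\int_\Gamma|\Delta\phi|^2$, and the third from the power series of $I_q$.

\medskip\noindent\emph{Case (b).} Choose $M$ and $\delta>0$ with $[M-\delta,M+\delta]\subset[D(0-),D(0+)]$. On this interval $\Psi^*=0$. Let $w_n=w=M(1-\varrho^2)/4$ and $M_n=M$, so that $A^2w+B^*M=0$. Take $p=0$ and $\gamma=\|\nabla w\|^2$, so that $a_0=0$. Lemma \ref{crit} applies with $\Phi_n=\delta\cos(\omega_nt)\phi_n$, where $\phi_n$ are the eigenfunctions with $q=0$ and $\omega_n\to\infty$.

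\medskip\noindent\emph{Case (d).} Here the moment will concentrate in time. We first find nearly arithmetic progressions of frequencies. Put $x=\omega/q^2$. Debye's expansions of $J_q,J_q',I_q,I_q'$ \cite[\S\S10.19(ii), 10.41(ii)]{DLMF}, taken to two terms, are uniform for $x$ near $2$. As $q\to\infty$ they turn \eqref{freq} into
\[
\sin\big(qH(x)+g_0(x)+q^{-1}g_1(x)\big)=O(q^{-2}),\qquad H(x)=\sqrt{x-1}-\arctan\sqrt{x-1},
\]
where $g_0,g_1$ are smooth and the remainder is continuous. Now $H'(x)=\sqrt{x-1}/(2x)$, so $H'(2)=1/4$ and $H''(2)=0$.

Fix an integer $L$. On $|x-2|\le20L/q$, the phase differs by $O_L(q^{-2})$ from an affine function with slope $q/4+g_0'(2)$. By the intermediate value theorem, \eqref{freq} has roots
\[
\omega_l=\omega_0+l\alpha+O_L(q^{-1}),\quad|l|<L,\qquad\text{where }\omega_0\sim2q^2,\quad\alpha\sim4\pi q .
\]
Let $\phi_l$ be the corresponding eigenfunctions. Take $L=\lfloor D(s_n)^2\rfloor$, $M_n=0$, $w_n=w$ and
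\[
\Phi_n=\operatorname{Re}\sum_{|l|<L}L^{-1/2}\Big(1-\frac{|l|}L\Big)e^{i(\omega_0+l\alpha+a_0/2)t}\phi_l .
\]
The functions $\phi_l$ and $\overline{\phi_l}$ are mutually orthogonal in $L^2$ and in $H^2_0$, and the squares of the coefficients have sum between $2/3$ and $1$. By \eqref{disk}, $\|\Delta\phi_l+\omega_l\phi_l\|\lesssim q^{-1/2}$. Hence the norm in (ii) is $O_L(q^{-1/2})$, and (i) and (ii) hold if $q=q(n)$ increases fast enough.

Let $\mathcal F_L$ be the Fej\'er kernel, which takes values in $[0,L]$ and has mean $1$. On $\Gamma$,
\[
|\Delta\Phi_n|\le L^{-1/2}\mathcal F_L(\alpha t)\le D(s_n).
\]
Since $D$ is odd, $\Psi^*$ is even. By \eqref{conj}, the integral in (iii) is at most $2\pi s_nL^{-1/2}(T+2\pi/\alpha)$, which tends to $0$. Lemma \ref{crit} proves (d) and completes the proof of Theorem \ref{fail}. \qed

\section{Appendix}
\subsection{Long-time Behavior of Dynamical Systems}
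A \emph{compact global attractor} is a compact invariant set which attracts every bounded set. A semiflow is \emph{point dissipative} if one bounded set attracts every point. It is \emph{asymptotically smooth} if each closed, bounded, forward invariant set is attracted by a compact subset of itself. We used the following result \cite[Theorem 3.4.6]{Hale}.

\begin{theorem}\label{hale}
Suppose that a continuous semiflow on a complete metric space is asymptotically smooth and point dissipative, and that orbits of bounded sets are bounded. Then it has a compact global attractor.
\end{theorem}

\end{document}
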